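# Representations and classification of the free dynamical quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timmermann constructed the free orthogonal and free unitary dynamical quantum groups as Hopf algebroids, and asked for their representation categories and their classification. We work in characteristic zero. For every commutative base and every parameter, we determine all fibres of these Hopf algebroids and the simple comodules over the fibres. Over a base field we determine the simple corepresentations and the intertwiners between tensor powers for every parameter, and we characterize semisimplicity. We prove an isomorphism classification under an explicit hypothesis that cannot be omitted. Over $C(X)$ we construct Haar states and determine the intertwiners in the universal $C^*$-algebra.

## 1. Introduction

The main theorems of [T] state that $A_o^B(\nabla,F)$ and $A_u^B(\nabla,F)$ are $(B,\Gamma)$-Hopf algebroids. They do not determine how large these algebras are, or whether $B\otimes B$ embeds in them. The introduction of [T] asks for analogues of Banica's representation theory and of Wang's classification.

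The best previous results I know are the following.

* For trivial base, Banica [Ba1, Ba2] and Wang [Wa] treated the compact case. Bichon treated all orthogonal parameters, including the classification [Bi1], and the generic unitary parameters [Bi2]. Chirvasitu [Ch] determined the Grothendieck ring for all unitary parameters.
* Over the meromorphic functions, Koelink and Rosengren [KR] developed the corepresentation theory of one family with $n=2$.
* For a discrete base, Etingof–Ostrik [EO], Ostrik [Os] and De Commer–Timmermann [DT] studied module categories and quantum groupoids attached to weighted graphs. There a closed loop has a *constant* value, and the category is that of quantum $SL_2$.

For general $F$, the value of a loop is a nonconstant element of $B$. Nested loops then force new relations between the two copies of $B$, and the fundamental corepresentation can split. Theorems A–E below describe the result. To my knowledge, both the treatment of nonconstant loop values and the classification over a nontrivial base are new. Roots of unity are allowed throughout Theorems A–D.

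Several ideas are borrowed:

* the link between Temperley–Lieb diagrams and preprojective algebras [MOV];
* reflection functors [BGP];
* the syzygy approach to PBW theorems [BG];
* standard and costandard comodules for universal Hopf algebras [RV];
* Sweedler's coring argument [Sw].

Besides [T], the only nonclassical input is Hazi's theorem [Ha], stated in §3.

## 2. Setting and results

### 2.1 The algebras

Let $\Bbbk$ be a field of characteristic zero, and let $B\ne0$ be a commutative $\Bbbk$-algebra with an action of a group $\Gamma$. We use the terminology of [T].

A *corepresentation* is a matrix corepresentation $u$, with $u_{ij}$ of degree $(\gamma_i,\gamma_j)$, together with its underlying graded bimodule. This bimodule has a left $B$-basis $e_i$ with $\deg e_i=\gamma_i$ and $e_ib=\gamma_i(b)e_i$. An *intertwiner* from $u$ to $u'$ is a degree-preserving $B$-linear map $f(e_j)=\sum_i f_{ij}e_i'$ such that
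$$\sum_k r(f_{ik})u_{kj}=\sum_k s(f_{kj})u'_{ik}.\tag{1}$$
Unlike [T], we do not require $f$ to be invertible.

Fix $\nabla=(\gamma_1,\dots,\gamma_n)$ and $F\in GL_n(B)$. We treat the two families together.

* **Orthogonal case.** Here $F_{ij}=0$ unless $\gamma_i\gamma_j=e$. Put $\Phi=F$. All indices have one colour $c=\bar c$.
* **Unitary case.** Here $F_{ij}=0$ unless $\gamma_i=\gamma_j$. Use $2n$ indices with degrees $(\nabla,\nabla^{-1})$. The two halves have colours $+$ and $-$, exchanged by $c\mapsto\bar c$. Put $\Phi=\begin{pmatrix}0&F\\1&0\end{pmatrix}$.

Write $\hat\Phi_{ij}=\gamma_i(\Phi_{ij})$. The algebra $A$ is generated by commuting copies $r(B),s(B)$ of $B$ and an invertible matrix $v$, block diagonal with respect to the colours. The relations are
$$v_{ij}r(b)s(b')=r(\gamma_i b)s(\gamma_jb')v_{ij},\qquad (v^{-1})_{jk}=\sum_{i,l}r\big((\hat\Phi^{-1})_{ki}\big)s(\hat\Phi_{lj})v_{il}.\tag{2}$$
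By [T, §2.4], this is the Hopf algebroid $A_o^B(\nabla,F)$, respectively $A_u^B(\nabla,F)$ with its involution forgotten. The latter is called $A^B_{u'}$ in [T] and needs no involution on $B$.

Let $V$ be the bimodule underlying $v$, and let $V^m$ be its $m$-th tensor power over $B$. The matrix of $V^m$ is $v_{\mathbf{ij}}=v_{i_1j_1}\cdots v_{i_mj_m}$. Define
$$\cup(1)=\sum_{j,k}\Phi_{kj}\,e_j\otimes e_k,\qquad \cap(e_j\otimes e_k)=(\hat\Phi^{-1})_{kj}.$$
These maps satisfy the zigzag identities $(\cap\otimes1)(1\otimes\cup)=1=(1\otimes\cap)(\cup\otimes1)$. After substituting (2), the equations $vv^{-1}=1$ and $v^{-1}v=1$ say exactly that $\cup$ and $\cap$ are intertwiners.

Put $\omega_j=\sum_k\Phi_{kj}(\hat\Phi^{-1})_{kj}$. A loop of colour $c$ around $b\in B$ has the value
$$T_c(b)=\sum_{j\text{ of colour }c}\omega_j\gamma_j(b).$$
The subalgebra $Z=\{b:r(b)=s(b)\}$ is the endomorphism algebra of the trivial corepresentation. It is therefore invariant under each $T_c$.

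For a subalgebra $Z'\subset B$, let $\mathrm{TL}(Z')$ be the span of the maps $V^m\to V^{m'}$ obtained by composition and tensor product from $\cup$, $\cap$, the colour projections and the elements of $Z'$. These are Temperley–Lieb diagrams whose regions carry labels from $Z'$.

### 2.2 Points, partitions and words

Let $K\supset\Bbbk$ be an algebraically closed field. Let $X$ be a nonempty set of $\Bbbk$-homomorphisms $B\to K$, stable under $x\mapsto x\gamma:=x\circ\gamma$. For a left $B$-module $U$, put $U(x)=K\otimes_xU$. The *fibres* of $A$ are
$$A_{x,y}=K\otimes_{B\otimes B}A,$$
where $B\otimes B$ acts on $K$ by $x\otimes y$ and on $A$ by left multiplication. Each fibre is a right $K\otimes A$-module generated by $1$. It is filtered by the degree in the $v_{ij}$.

Fix a partition of $X$. A *letter* is a triple $\alpha=(p,c,q)$ consisting of two classes and a colour. Its reverse is $\bar\alpha=(q,\bar c,p)$. A *word* is a composable sequence of letters, and there is one empty word for each class. Let $\alpha[m]=\alpha\bar\alpha\alpha\cdots$ be the alternating word of length $m$.

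A basis vector $e_{\mathbf i}\in V^m(x)$ determines a path $x,\ x\gamma_{i_1},\ x\gamma_{i_1}\gamma_{i_2},\dots$, and hence a word, its *type*. Let $M_\lambda(x)$ be the span of the basis vectors of type $\lambda$. Tensor products of such families are formed by concatenating paths:
$$(U\otimes U')(x)=\bigoplus_\gamma U(x)_\gamma\otimes_K U'(x\gamma),\qquad M_\lambda\otimes M_\mu=M_{\lambda\mu}.\tag{3}$$

Suppose that letters $i,i+1$ of $\lambda$ are mutually reverse, and let $\lambda_i$ be obtained by deleting them. Cups and caps have components $\cup_i:M_{\lambda_i}\to M_\lambda$ and $\cap_i:M_\lambda\to M_{\lambda_i}$. We call their composites *typed diagrams*. Put
$$W_\lambda=\bigcap_i\ker\cap_i,\qquad \Pi_\lambda=M_\lambda\Big/\sum_i\operatorname{im}\cup_i .$$
Let $\theta_\lambda:W_\lambda\to\Pi_\lambda$ be the natural map, and let $L_\lambda$ be its image.

For $\alpha=(p,c,q)$ and $x\in p$, let $I_\alpha(x)$ be the set of indices $j$ of colour $c$ with $x\gamma_j\in q$. We attach two invariants to $(\alpha,x)$.

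* The *loop value* is $\delta_\alpha(x)=\sum_{j\in I_\alpha(x)}x(\omega_j)$.
* Form the bipartite multigraph $G_\alpha$ on the disjoint union $p\sqcup q$, with an edge from $x'\in p$ to $x'\gamma_j$ for each $j\in I_\alpha(x')$. Invertibility of $\Phi$ gives $G_\alpha=G_{\bar\alpha}$. Let $N$ be its adjacency matrix, and put $d_{-1}=0$, $d_0=1_x$, $d_{m+1}=Nd_m-d_{m-1}$. Define $h_\alpha(x)=\inf\{m\ge2:d_{m-1}=0\}$.

Classically, $h_\alpha(x)$ is the Coxeter number if the component of $x$ is an ADE diagram, and is $\infty$ otherwise. We use only the recursion.

A partition is *balanced* if each $\delta_\alpha(x)$ is independent of $x\in p$. It is *stable* if, in addition, each $h_\alpha(x)$ is independent of $x\in p$.

For a balanced partition, write $\delta_\alpha\delta_{\bar\alpha}=2+\zeta+\zeta^{-1}$. Let $\ell_\alpha$ be the order of $\zeta$ if $\zeta\neq1$ is a root of unity, and let $\ell_\alpha=\infty$ otherwise.

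For a stable partition, a word is *live* if each of its maximal alternating subwords $\alpha[m]$ has $m\le h_\alpha-2$. A letter *occurs* if $M_\alpha\ne0$, that is, if $h_\alpha>2$.

If a subalgebra $Z'\subset B$ is invariant under the $T_c$, then the partition by the restrictions $x|_{Z'}$ is balanced. This follows from linear independence of characters and the formula
$$x(T_cz)=\sum_q\delta_{(p,c,q)}(x)\,q(z)\qquad(z\in Z').\tag{4}$$

### 2.3 Results

**Theorem A (any base, any parameters).** *The set $X$ has a coarsest stable partition. One has $A_{x,y}\neq0$ if and only if $x$ and $y$ lie in the same class of this partition. In that case, taking matrix coefficients gives isomorphisms*
$$\operatorname{gr}_mA_{x,y}\cong\bigoplus_{|\lambda|=m}W_\lambda(x)^*\otimes\Pi_\lambda(y).$$

The remaining statements refer to this partition. Call $A$ *Dynkin-free* if $h_\alpha=\infty$ for every occurring letter. This holds, for every $F$, if each entry of $\nabla$ appears at least twice (see the remark after Lemma 1).

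The coproduct induces maps $A_{x,z}\to A_{x,y}\otimes_KA_{y,z}$, and the counit induces maps $A_{x,x}\to K$. Let $\mathcal C_X$ be the abelian category of families $(U(x))_{x\in X}$ of finite-dimensional $\Gamma$-graded spaces with coassociative, counital maps
$$U(y)\to U(x)\otimes A_{x,y}.$$
A coefficient between degree $\gamma$ at $x$ and degree $\gamma'$ at $y$ is required to have degree $(\gamma,\gamma')$. Formula (3) and the multiplication of $A$ make $\mathcal C_X$ monoidal. Taking fibres is a monoidal functor from corepresentations to $\mathcal C_X$.

**Theorem B (any base, any parameters).**

1. *The $L_\lambda$ with $\lambda$ live form a complete irredundant list of the simple objects of $\mathcal C_X$.*
2. *Typed diagrams span $\operatorname{Hom}(M_\lambda,M_\mu)$. If $A$ is Dynkin-free and all letters of $\lambda,\mu$ occur, the diagrams without closed loops form a basis.*
3. *The category $\mathcal C_X$ is semisimple if and only if $h_\alpha=\ell_\alpha$ for all $\alpha$. In that case, for live $\mu$, the object $L_\mu\otimes L_\beta$ is $L_{\mu\beta}\oplus L_{\mu'}$ if $\mu=\mu'\bar\beta$, and is $L_{\mu\beta}$ otherwise. If $A$ is also Dynkin-free, then*
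$$L_\lambda\otimes L_\mu\cong\bigoplus_{\lambda=\lambda'\nu,\ \mu=\bar\nu\mu'}L_{\lambda'\mu'}.$$

In Theorems C and D, take $|K|>|B|$, let $X$ consist of all homomorphisms $B\to K$, and put $G=\operatorname{Aut}(K/\Bbbk)$. The group $G$ acts on points, classes and words.

**Theorem C.** *(i) Let $B$ be a field, and let $\nabla,F$ be arbitrary.*

1. *The field $Z$ is the smallest subfield over $\Bbbk$ whose restriction partition is stable. This partition is the coarsest stable one, and $r(B)s(B)\cong B\otimes_ZB$.*
2. *The intertwiners between tensor powers of $V$ are exactly $\mathrm{TL}(Z)$.*
3. *The simple corepresentations correspond bijectively to the $G$-orbits $O$ of live words. The one attached to $O$ has image $\bigoplus_{\lambda\in O}L_\lambda$ in $\mathcal C_X$.*
4. *All corepresentations are semisimple if and only if $h_\alpha=\ell_\alpha$ for all $\alpha$. Their fusion rules are then given by Theorem B.*

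*(ii) Let $B$ be reduced, $n\ge2$, and $T_c(1)\in\Bbbk$ for all $c$. Then there is one class, $A$ is Dynkin-free, and $A$ is projective over $B\otimes B$ with $B\otimes B$ as a direct summand. The intertwiners between tensor powers of $V$ are exactly $\mathrm{TL}(\Bbbk)$.*

Put $E=\operatorname{End}(V)$. In case (i), the proof shows that $E$ is generated by the colour projections and the matrices $z1$ and $\operatorname{diag}(\gamma_i(z))$ for $z\in Z$. In case (ii), $E$ is the $\Bbbk$-span of the colour projections.

**Theorem D (classification).** *Let $A,A'$ be two of these Hopf algebroids over $(B,\Gamma)$. Assume either that $B$ is a field and $A$ is Dynkin-free, or that $A$ is as in Theorem C(ii). Then $A\cong A'$ if and only if there are a degree-preserving $B$-linear bijection $f:V\to V'$ and an element $a\in E^\times$ such that*
$$fEf^{-1}=E',\qquad \cup'=(fa\otimes f)\cup.$$

In case C(ii) this takes the following form. Let $t$ range over $\Bbbk^\times$. Let $H$ range over the invertible matrices with $H_{ij}=0$ unless $\gamma_i'=\gamma_j$, and put $\hat H_{ij}=\gamma_j(H_{ij})$.

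* $A_o^B(\nabla,F)\cong A_o^B(\nabla',F')$ if and only if $F'=tHF\hat H^{\mathsf T}$ for some $t,H$.
* $A_u^B(\nabla,F)\cong A_u^B(\nabla',F')$ if and only if $F'=tHFH^{-1}$ for some $t,H$, possibly after replacing $(\nabla,F)$ by $(\nabla^{-1},\hat F^{-\mathsf T})$.

**Theorem E.** *Let $\Bbbk=K=\mathbb C$ and $B=C(X)$ with $X$ compact Hausdorff. Let $A$ be either the $*$-algebra $A_u^B(\nabla,F)$ with $F$ positive, or the $*$-algebra $A_o^B(\nabla,F,F)$ of [T] with $\bar F\hat F=\pm1$. Let $C(Y)\subset B$ be the smallest unital $C^*$-subalgebra invariant under the $T_c$.*

1. *The classes are the fibres of $X\to Y$, and $\mathcal C_X$ is semisimple.*
2. *For $x,y$ in one class, the projection $\varphi_{x,y}:A\to A_{x,y}\to\mathbb C$ onto the trivial isotypic component extends to a state of $C^*(A)$. Moreover, $\varphi_{x,y}(aa^*)=0$ if and only if $a$ vanishes in $A_{x,y}$.*
3. *The kernel of $A\to C^*(A)$ consists of the elements vanishing in all fibres. It is zero if $n\geq2$ and the $T_c(1)$ are constant. The two copies of $B$ generate $C(X\times_YX)$ in $C^*(A)$.*
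4. *The intertwiners over $C^*(A)$ between tensor powers of $V$ form the norm closure of $\mathrm{TL}(C(Y))$.*

We do not treat positive characteristic, or the quotients $A_o^B(\nabla,F,G)$ of [T] that differ from $A_o^B(\nabla,F)$ as algebras.

**Examples.** Let $B=\mathbb C(t)$, with $1\in\Gamma=\mathbb Z$ acting by $t\mapsto t-1$.

(a) In the orthogonal case, take $\nabla=(1,1,-1,-1)$ and $F=\begin{pmatrix}0&1_2\\ g1_2&0\end{pmatrix}$ with $g=(t-1)^2/t^2$. Then
$$T(b)=\tfrac{2(t-1)^2}{t^2}\,b(t-1)+\tfrac{2(t+1)^2}{t^2}\,b(t+1).$$
Thus $T(1)=4+4/t^2$ generates the $T$-invariant field $\mathbb C(t^2)$. For its partition, all occurring letters have $\delta_\alpha\delta_{\bar\alpha}=4$ and $h_\alpha=\ell_\alpha=\infty$. Hence $Z=\mathbb C(t^2)$ and the category is semisimple. The corepresentation $V$ is simple, and $E$ is a quadratic field extension of $Z$.

(b) Dynkin-freeness cannot be omitted from Theorem D. In the unitary case, take $F=\operatorname{diag}(1,t)$ and $\nabla=(1,2)$ or $(1,3)$. Since $T_-(1)=1+t$, we have $r=s$, which forces $v$ to be diagonal. So $A$ is the crossed product of $B$ by a free group on two generators of the given degrees. The substitution $g_2\mapsto g_1g_2$ identifies the two Hopf algebroids, although their graded modules $V$ differ.

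## 3. Linear algebra of cups and caps

Fix a partition, a letter $\alpha$ and a point $x$ in its initial class. Write $P_m=\Pi_{\alpha[m]}(x)$, $W_m=W_{\alpha[m]}(x)$ and $\theta_m:W_m\to P_m$. Let $\beta_m$ be the $m$-th letter of $\alpha\bar\alpha\alpha\cdots$. We grade these spaces by the endpoint of the path.

The dual spaces $M_\lambda(x)^*$, with the transposed caps as cups and the transposed cups as caps, also satisfy the zigzag identities. In this *dual system*, $W_\lambda^*$ plays the role of $\Pi_\lambda$.

**Lemma 1.** *If $m\geq1$ and $P_m\ne0$, the sequence*
$$0\to P_{m-1}\xrightarrow{\ \iota_m\ }P_m\otimes M_{\beta_{m+1}}\xrightarrow{\ \pi_{m+1}\ }P_{m+1}\to0$$
*is exact, where $\iota_m$ appends a cup and $\pi_{m+1}$ is the quotient map. Consequently $P_m$ and $W_m$ have dimension vector $d_m\neq0$ for $m\le h_\alpha(x)-2$, and vanish for larger $m$.*

*Proof.* Right exactness holds by definition. Call graded endomorphisms $f$ of $P_{m-1}$ and $g$ of $P_m$ *compatible* if $\pi_m(f\otimes1)=g\pi_m$. By the zigzag identities, this is equivalent to $\iota_mf=(g\otimes1)\iota_m$.

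We prove by induction that if $P_m\ne0$, then every compatible pair is a scalar multiple of $(1,1)$, and $\iota_m$ is injective. The first assertion implies the second, because a graded projection onto $\ker\iota_m$ is compatible with $g=0$.

The first assertion holds for $m=1$, since $P_0=K$ and $\pi_1$ is onto. Suppose $P_{m+1}\neq0$, so that $P_m\ne0$, and let $(g,g')$ be compatible at level $m+1$. Then $g\otimes1$ preserves $\ker\pi_{m+1}\cong P_{m-1}$, so it induces some $f$ compatible with $g$. Hence $g$ is a scalar, and $g'$ is the same scalar.

Exactness gives the recursion for the dimension vectors of the $P_m$. The dual system gives it for the $W_m$. ∎

If all vertices in the component of $x$ have degree at least $2$, the lemma gives $\dim P_{m+1}\ge2\dim P_m-\dim P_{m-1}$. The dimensions then increase, so $h_\alpha(x)=\infty$.

We now recall the two-coloured Jones–Wenzl projectors. Let $\sigma$ be the value of a loop placed in a region of the leftmost colour, and let $\tau$ be the other loop value. Define $[0]=0$, $[1]=1$ and
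$$[m+1]=\sigma[m]-[m-1]\quad(m\text{ odd}),\qquad [m+1]=\tau[m]-[m-1]\quad(m\text{ even}).$$
Explicitly, $[m]$ is $\prod_{0<j<m/2}(\sigma\tau-4\cos^2(\pi j/m))$, multiplied by $\sigma$ when $m$ is even.

The projector $J_m$, if it exists, is the unique combination of diagrams on $m$ strands that has identity coefficient $1$ and is killed by all cups and caps. We use two facts from [Ha], translated to our sign convention.

* (Theorem A of [Ha].) Over a commutative ring, $J_m$ exists if and only if all the binomial coefficients $\frac{[m]\cdots[m-j+1]}{[1]\cdots[j]}$, $0\le j\le m$, are invertible.
* (§2 of [Ha].) Over $K(\sigma,\tau)$, closing the rightmost strand of $J_m$ gives $\frac{[m+1]}{[m]}J_{m-1}$.

**Lemma 2.** *Suppose the partition is balanced.*

1. *If $P_m\neq0$, then $\theta_m\ne0$.*
2. *The maps $\theta_m$ are bijective for all $\alpha,x,m$ if and only if $h_\alpha(x)=\ell_\alpha$ for all $\alpha,x$.*

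*Proof.* Write $\ell=\ell_\alpha$, and work over the local ring of $K[\sigma,\tau]$ at $(\delta_\alpha,\delta_{\bar\alpha})$. By the product formula, $[m]$ is a unit if $\ell\nmid m$, and is a unit multiple of $[\ell]$ if $\ell\mid m$. Hence $J_m$ exists over this ring for $m<\ell$. If $\ell$ is finite, it also exists for $m=a\ell-1$ with $a\geq1$, since every ratio $[a\ell-i]/[i]$ with $0<i<a\ell$ is a unit.

When $J_m$ exists, it acts on $M_{\alpha[m]}(x)$ as the projection onto $W_m$ along the span of the cup images. So $\theta_m$ is then bijective.

(1) Suppose $\theta_m=0$. If $m<\ell$, bijectivity gives $P_m=0$. Otherwise choose $m'=a\ell-1\geq m$. The space $W_m$ lies in the span of the cup images, hence so does $W_{m'}$. Thus $J_{m'}$ acts as zero at $x$. Closing its last $(a-1)\ell$ strands gives $\frac{[a\ell]}{[\ell]}J_{\ell-1}$, a unit multiple of $J_{\ell-1}$. So $P_{\ell-1}=0$, and hence $P_m=0$.

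(2) For $m\le\ell-2$, closing all strands of $J_m$ gives $[m+1]\neq0$. Therefore $h_\alpha(x)\ge\ell$ always. If equality holds, $J_m$ exists whenever $P_m$ or $W_m$ is nonzero, so every $\theta_m$ is bijective.

Suppose instead that $h_\alpha(x)>\ell$. We may assume that $[\ell]$ vanishes at $(\delta_\alpha,\delta_{\bar\alpha})$. This is automatic for $\ell>2$. If $\ell=2$ and $\delta_\alpha\neq0$, replace $\alpha$ by $\bar\alpha$ and $x$ by a neighbour.

Consider $(J_{\ell-1}\otimes1)(1\otimes\cup):M_{\alpha[\ell-2]}(x)\to M_{\alpha[\ell]}(x)$. It is nonzero by the zigzag identity, because $P_{\ell-1}\neq0$. The last cap kills it because $[\ell]=0$, and the other caps kill $J_{\ell-1}$. Its image also lies in the span of the cup images. So $\theta_\ell$ is not injective. ∎

**Lemma 3.** *Suppose the partition is stable, and evaluate at a point of the initial class.*

1. *If $\lambda$ is live, then $\theta_\lambda\ne0$. Otherwise $W_\lambda=\Pi_\lambda=0$.*
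2. *If $\mu$ does not end in $\bar\beta$, then $\Pi_\mu\otimes M_\beta=\Pi_{\mu\beta}$. If $\mu=\mu'\bar\beta$ is live, there is an exact sequence*
$$0\to\Pi_{\mu'}\to\Pi_\mu\otimes M_\beta\to\Pi_{\mu\beta}\to0.\tag{5}$$
3. *If $\lambda$ is live, the kernel of $\sum_i\cup_i:\bigoplus_iM_{\lambda_i}\to M_\lambda$ is spanned by the trivial syzygies $\cup_j'u-\cup_i'u$. Here $|i-j|\ge2$, and $\cup_i\cup_j'=\cup_j\cup_i'$ are the two ways of inserting both cups.*

*The same holds in the dual system.*

*Proof.* The spaces $W_\lambda,\Pi_\lambda$ and the map $\theta_\lambda$ are tensor products over the maximal alternating subwords of $\lambda$. By stability, each factor vanishes at all points of its initial class or at none. So (1) and (2) follow from Lemmas 1 and 2.

For (3), induct on $m=|\lambda|$, and let $\sum_i\cup_iu_i=0$. Suppose first that $\lambda=\mu'\bar\beta\beta$. Project to $\Pi_{\mu'\bar\beta}\otimes M_\beta$. Injectivity in (5) shows that $u_{m-1}$ vanishes in $\Pi_{\mu'}$. After subtracting trivial syzygies, we may therefore assume $u_{m-1}=0$.

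In all cases we are left with a relation among cups in the first $m-1$ positions. The induction hypothesis for this live prefix, tensored with the last factor, finishes the proof. ∎

## 4. Proof of Theorem A

For $\xi\in V^m(x)^*$ and $u\in V^m(y)$, write $[\xi,u]=\sum\xi_{\mathbf i}u_{\mathbf j}v_{\mathbf{ij}}\in A_{x,y}$.

**Step 1: a presentation.** Impose at first only the colour and commutation relations. The resulting algebra is free as a left $B\otimes B$-module on the monomials $v_{\mathbf{ij}}$ with matching colours. The cup and cap relations are $\Gamma\times\Gamma$-homogeneous. So the ideal they generate is spanned, as a left $B\otimes B$-module, by their products with monomials on both sides.

Thus $A_{x,y}$ is presented by the bilinear symbols $[\xi,u]$, the colour relations, and the relations
$$[\xi f,u]=[\xi,fu]\qquad\text{for }f=1\otimes\cup\otimes1\text{ and }f=1\otimes\cap\otimes1.$$

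Let $\mathcal P$ be a partition, and let $x,y$ lie in one class. Define $A^{\mathcal P}_{x,y}$ by also killing $[\xi,u]$ whenever $\xi$ and $u$ have different types. Put $C_m=\bigoplus_{|\lambda|=m}M_\lambda(x)^*\otimes M_\lambda(y)$. Then $A^{\mathcal P}_{x,y}$ is the quotient of $\bigoplus_mC_m$ by the elements
$$\mathsf a_i(\xi,u)=\xi\otimes\cup_iu-\xi\cup_i\otimes\, u,\qquad \mathsf b_j(\eta,u)=\eta\cap_j\otimes\, u-\eta\otimes\cap_ju.$$
Such a relation has *level* $m$ if its first, or leading, term is in $C_m$. Let $\mathcal R_m$ be the span of the relations of level at most $m$.

**Step 2: stable partitions.** Suppose $\mathcal P$ is stable. We claim that a combination of level-$m$ relations whose leading terms cancel lies in $\mathcal R_{m-2}$.

We may treat each word $\lambda$ separately. Denote the maps
$$\bigoplus_i M_{\lambda_i}(y)\to M_\lambda(y),\qquad \bigoplus_j M_{\lambda_j}(x)^*\to M_\lambda(x)^*$$
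by $f:U_1\to U_0$ and $g:Q_1\to Q_0$. The leading-term map is $(Q_0\otimes U_1)\oplus(Q_1\otimes U_0)\to Q_0\otimes U_0$. By linear algebra, its kernel is spanned by $Q_0\otimes\ker f$, by $\ker g\otimes U_0$, and by the mixed elements $(g\eta\otimes u,-\eta\otimes fu)$.

The mixed elements give sums of combinations
$$\mathsf a_i(\eta\cap_j,u)-\mathsf b_j(\eta,\cup_iu)=\eta\otimes(\cap_j\cup_i)u-\eta(\cap_j\cup_i)\otimes u.$$
If $i=j$, then $\cap_j\cup_i$ is a loop value, the same on both sides. If $|i-j|=1$, it is the identity. Otherwise it is a cap followed by a cup, both of level $m-2$. In each case the combination lies in $\mathcal R_{m-2}$.

If $\lambda$ is not live, then $f$ and $g$ are onto, so the mixed elements span the whole kernel. If $\lambda$ is live, Lemma 3 says that $\ker f$ is spanned by trivial syzygies. These give
$$\xi\cup_j\otimes\cup_i'u-\xi\cup_i\otimes\cup_j'u\equiv\xi(\cup_j\cup_i'-\cup_i\cup_j')\otimes u=0\pmod{\mathcal R_{m-2}}.$$
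The dual system handles $\ker g$. This proves the claim.

By downward induction, the claim gives
$$\mathcal R_{m'}\cap C_{\le m}=\mathcal R_m\qquad(m'\ge m).\tag{6}$$
So $\operatorname{gr}_mA^{\mathcal P}_{x,y}$ is $C_m$ modulo the leading terms, which is $\bigoplus_\lambda W_\lambda(x)^*\otimes\Pi_\lambda(y)$. In particular $A_{x,y}\neq0$ whenever $x,y$ lie in one class of some stable partition.

**Step 3: the coarsest partition.** Let $\mathcal P$ be the partition generated by the pairs with $A_{x,y}\neq0$.

Left multiplication by $v_{\mathbf{ij}}$ induces a map $A_{x\gamma_{\mathbf i},y\gamma_{\mathbf j}}\to A_{x,y}$. So a monomial vanishes in $A_{x,y}$ as soon as its two paths reach different classes. Hence $A_{x,y}=A^{\mathcal P}_{x,y}$. By Step 2, it remains to show that $\mathcal P$ is stable.

Let $A_{x,y}\neq0$. Evaluating $[\cap,\cup]$ on the type $\alpha\bar\alpha$ in two ways gives $\delta_\alpha(x)1=\delta_\alpha(y)1$. So $\mathcal P$ is balanced.

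The matrix $v$ is invertible, and the cap relation provides a right inverse of $v^{\mathsf T}$. It follows that $(v_{\mathbf{ij}})$ and its transpose have right inverses.

Suppose $\Pi_\lambda(y)=0$, and let $\xi\in\Pi_\lambda(x)^*\subset M_\lambda(x)^*$. Then $[\xi,u]=0$ for all $u\in V^m(y)$. Multiplying on the right by the inverse matrix gives $\xi=0$. In the same way, using the transpose, $W_\lambda(x)=0$ implies $W_\lambda(y)=0$. By Lemma 1, these two implications give $h_\alpha(x)=h_\alpha(y)$. ∎

## 5. Proof of Theorem B

By Step 3, the $M_\lambda$ are objects of $\mathcal C_X$, and typed diagrams are morphisms. So $W_\lambda$, $\Pi_\lambda$ and $L_\lambda$ are objects too. Write $\mathbf 1_p$ for the object attached to the empty word at $p$.

**(1)** Let $\lambda$ be live with initial class $p$, and let $x,y\in p$. Take $u\in M_\lambda(y)$ with nonzero image $\bar u\in\Pi_\lambda(y)$, and take any $w\in W_\lambda(x)$. By Theorem A, there is a functional $\psi$ on $A_{x,y}$ with $\psi([\xi,u])=\xi(w)$ for all $\xi\in M_\lambda(x)^*$. Applying $1\otimes\psi$ to the coaction of $\bar u$ gives $\theta_\lambda(w)$.

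So every nonzero subobject of $\Pi_\lambda$ contains $L_\lambda$. By Lemma 3, $L_\lambda$ is nonzero at every point of $p$. Thus $L_\lambda$ is simple and is the socle of $\Pi_\lambda$.

The coefficient space of $L_\lambda$ in $A_{x,x}$ has filtration degree exactly $|\lambda|$, and its leading terms lie in the summand indexed by $\lambda$. So the $L_\lambda$ are pairwise nonisomorphic.

The object $M_\lambda/W_\lambda$ embeds in $\bigoplus_i M_{\lambda_i}$, and $\ker\theta_\lambda$ is a subquotient of the same sum. Induction gives:

$(\ast)$ *$M_\lambda$ has finite length. Its composition factors are $L_\lambda$, if this is nonzero, and objects $L_\nu$ with $\nu$ obtained from $\lambda$ by deleting letters.*

Every object is the direct sum of its restrictions to the classes. Let $U$ be supported on $p$, with $U(y)\neq0$. The coaction defines a morphism $\rho_y:U\to U(y)\otimes A_{y,\bullet}$, which is injective at $y$ by the counit axiom. The infinite-dimensional comodule $A_{y,\bullet}$ is a sum of quotients of the $M_\lambda$. So the image of $\rho_y$ contains some nonzero $L_\mu$, and $U$ is nonzero at every point of $p$.

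Thus an object supported on $p$ vanishes if it vanishes at one point of $p$. It follows that $\rho_y$ is injective, and that its image lies in any subcomodule containing $\rho_y(U(y))$. Hence $U$ is a subquotient of a finite sum of objects $M_\lambda$. Now $(\ast)$ completes the proof of (1).

**(2)** By bending strands, it suffices to treat $\operatorname{Hom}(\mathbf 1_p,M_\nu)$. We show by induction on $|\nu|$, for all $\mu$ at once, that every morphism $\mathbf 1_p\to\Pi_\mu\otimes M_\nu$ is induced by a combination of diagrams $\mathbf 1_p\to M_{\mu\nu}$. We may assume that $\mu$ is live.

Let $\nu$ be empty. By (1), the space is zero for nonempty $\mu$. For empty $\mu$ it is $K$, since $1\neq0$ in $A_{x,y}$ for all $x,y\in p$.

Let $\nu=\beta\nu'$. If $\mu$ does not end in $\bar\beta$, apply the induction hypothesis to $(\mu\beta,\nu')$. Otherwise tensor (5) with $M_{\nu'}$. The image of a given morphism in $\Pi_{\mu\beta}\otimes M_{\nu'}$ is induced by diagrams. After subtracting these, the morphism factors through $\Pi_{\mu'}\otimes M_{\nu'}$, where the induction hypothesis applies again.

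The argument also shows that $\operatorname{Hom}(\mathbf 1_p,-)$ is exact on these sequences. In the Dynkin-free case, all words in occurring letters are live. So the numbers $a(\mu,\nu)=\dim\operatorname{Hom}(\mathbf 1_p,\Pi_\mu\otimes M_\nu)$ satisfy
$$a(\mu,\beta\nu')=a(\mu\beta,\nu')+a(\mu',\nu'),$$
where the last term is present only if $\mu=\mu'\bar\beta$. The number of typed noncrossing pairings of $\mu\nu$ with no pair inside $\mu$ satisfies the same recursion, with the same initial values. This proves linear independence.

**(3)** If all $\theta_\lambda$ are bijective, then $M_\lambda=W_\lambda+\sum_i\operatorname{im}\cup_i$ with $W_\lambda\cong L_\lambda$. By induction every $M_\lambda$ is semisimple, and hence so is every object.

Conversely, a semisimple $\Pi_\lambda$ equals its socle $L_\lambda$. For alternating words, $\theta_\lambda$ is then bijective by Lemma 1. So the criterion is Lemma 2(2).

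The rule for $L_\mu\otimes L_\beta$ is Lemma 3(2). The general rule follows from it by induction on the length of the second word. ∎

## 6. Proof of Theorem C

### The field case

Choose $o\in X$ and use it to regard $B$ as a subfield of $K$. Since $|K|>|B|$, the group $G$ is transitive on $X$. Also, every subfield $Z'$ of $B$ is the fixed field of $\operatorname{Aut}(K/Z')$.

**Lemma 4.** *The map $r\times s:B\otimes_ZB\to A$ is injective. For corepresentations $U,U'$, the map $K\otimes_Z\operatorname{Hom}(U,U')\to\operatorname{Hom}_K(U(o),U'(o))$ is injective.*

*Proof.* Take a shortest relation $\sum_t r(a_t)s(b_t)=0$ in which the $b_t$ are $Z$-independent and $a_1=1$. Work in $A\otimes_BA$, balanced by left multiplication by $s$ on the first factor and by $r$ on the second.

The coproduct gives $\sum r(a_t)\otimes s(b_t)=0$, and balancing gives $\sum s(a_t)\otimes s(b_t)=0$. Subtract these equations. By minimality the $s(b_t)$ with $t\ge2$ are $r(B)$-independent, so all $a_t$ lie in $Z$. Then $\sum a_tb_t=0$, a contradiction.

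Next suppose $\sum b_tf^t=0$, with intertwiners $f^t$ and $Z$-independent $b_t\in B$. Equation (1) and invertibility of $u$ give $\sum_tr(f^t_{ik})s(b_t)=0$. So all $f^t$ vanish. Extending scalars from $B$ to $K$ proves the second assertion. ∎

Partition $X$ by restriction to $Z$. This partition is balanced by (4).

Let $E_m\subset\operatorname{End}(V^m)$ be generated by the colour projections and by the insertions of elements of $Z$ in the $m+1$ gaps. It consists of diagonal matrices, and it is finite-dimensional over $Z$ by Lemma 4. So it is a finite product of fields. Its joint eigenspaces in $V^m(x)$ are exactly the nonzero $M_\lambda(x)$.

Let $U$ be an $E_m$-stable subquotient corepresentation of $V^m$, and let $\bar E$ be the image of $E_m$ in $\operatorname{End}(U)$. By Lemma 4, $K\otimes_Z\bar E$ acts faithfully on $U(o)$. So every $Z$-homomorphism $\bar E\to K$ occurs as an eigencharacter. Therefore:

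$(\dagger)$ *The set of types occurring in $U(o)$ is invariant under $\operatorname{Aut}(K/Z)$.*

Let $\Pi^m$ be the quotient of $V^m$ by the $E_m$-span of the cup images. Let $W^m$ be the joint kernel of the caps composed with elements of $E_m$, and let $L^m$ be its image in $\Pi^m$. These are corepresentations. Their fibres are the sums over $|\lambda|=m$ of the $\Pi_\lambda$, $W_\lambda$ and $L_\lambda$ respectively.

**(1)** Put $\Lambda(x)=\{\lambda:\Pi_\lambda(x)\neq0\}$. Transport of structure gives $\Lambda(gx)=g\Lambda(x)$ for $g\in G$. By $(\dagger)$ applied to $\Pi^m$, the set $\Lambda(o)$ is invariant under $\operatorname{Aut}(K/Z)$. So $\Lambda(x)$ depends only on $x|_Z$, and the partition is stable by Lemma 1.

Conversely, $A_{x,y}\ne0$ forces $x|_Z=y|_Z$. So this is the coarsest stable partition. If the partition of another subfield $Z'$ is stable, every element of $G$ fixing $Z'$ fixes $Z$, whence $Z\subset Z'$. The last assertion is Lemma 4.

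**(2)** At $o$, the $K$-span of $E_m$ contains all type projections. So the $K$-span of $\mathrm{TL}(Z)$ contains all typed diagrams. By Theorem B it contains every intertwiner. Lemma 4 then gives equality over $Z$. The same argument gives $E=E_1$.

**(3)** By $(\dagger)$, the primitive idempotents of $E_m$ correspond to the $\operatorname{Aut}(K/Z)$-orbits of types at $o$. They therefore split $L^m$ into corepresentations $L_O$, indexed by the $G$-orbits of live words of length $m$, with the stated images in $\mathcal C_X$. These are pairwise nonisomorphic.

A nonzero subcorepresentation of $L_O$ has as its image a sum of some of the $L_\lambda$. So it is $E_m$-stable, and by $(\dagger)$ it is all of $L_O$. Thus $L_O$ is simple.

Any corepresentation embeds in a finite sum of copies of $A$, by the maps $be_j\mapsto s(b)u_{ij}$. The comodule $A$ is a sum of quotients of the $V^m$. So every corepresentation is a subquotient of a finite sum of tensor powers. As in $(\ast)$, every composition factor of $V^m$ occurs in $L^m$ or in $V^{m-2}$. Hence the list is complete.

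**(4)** If $\mathcal C_X$ is semisimple, then $W^m\to\Pi^m$ is bijective. The induction in Theorem B(3) then shows that every $V^m$ is semisimple. The converse holds because simple corepresentations have semisimple images in $\mathcal C_X$. ∎

### The case of constant loop values

For the one-class partition, all graphs $G_\alpha$ are $n$-regular. So this partition is stable with $h_\alpha=\infty$, and the dimensions of $W_\lambda(x)$ and $\Pi_\lambda(x)$ do not depend on $x$.

The ring $R=B\otimes B$ is reduced, because the characteristic is zero. All its residue fields embed in $K$ over $\Bbbk$. Let $A^{(m)}$ be the $R$-module presented by the monomials of length at most $m$ and the relations of level at most $m$. By (6), its fibres have constant dimension and inject into those of $A^{(m+1)}$.

A finitely presented module of constant fibre dimension over a reduced ring is projective. A fibrewise injective map between finitely generated projective modules is split injective. Hence $A=\varinjlim A^{(m)}$ is projective. The module $A^{(1)}$, which is free on $1$ and the $v_{ij}$ with matching colours, is a direct summand.

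We also need the following fact:
$$B\otimes_\Bbbk K\to K^X\ \text{ is injective.}\tag{7}$$
Indeed, the $K$-linear relations among finitely many elements of $B$, viewed as functions on $X$, form a $G$-stable subspace. Its reduced echelon basis is $G$-fixed, so it is defined over $\Bbbk$. Relations over $\Bbbk$ hold in $B$ itself, because $B$ is reduced.

By Theorem B and (7), an intertwiner is a $K$-combination of diagrams, as a matrix over $B\otimes K$. Applying a $\Bbbk$-linear projection $K\to\Bbbk$ shows that it lies in $\mathrm{TL}(\Bbbk)$. ∎

## 7. Proof of Theorem D

**Sufficiency.** Use $f$ to identify $V$ with $V'$. This is a change of homogeneous basis. Then $E=E'$ and $\cup'=(a\otimes1)\cup$, and the zigzag identities give $\cap'=\cap(1\otimes a^{-1})$.

So the cup, cap and colour projections that define either algebra are intertwiners over the other. The universal properties give mutually inverse morphisms of Hopf algebroids.

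**Necessity.** Identify $A$ with $A'$. By Theorem A they have the same classes, and they have the same category $\mathcal C_X$. We first show that $V\cong V'$ in $\mathcal C_X$.

For each occurring letter $\beta$ of $A'$, the nontrivial simple object $M'_\beta=L'_\beta$ is isomorphic to $L_{\phi(\beta)}$ for a nonempty word $\phi(\beta)$ of $A$. Its support and grading show that $\phi(\beta)$ has the same initial and final classes as $\beta$. Extend $\phi$ to words by concatenation. We claim that $L'_\lambda\cong L_{\phi(\lambda)}$ for every word $\lambda$ in occurring letters.

The map $\theta_{\mu\nu}$ factors as
$$W_{\mu\nu}\subset W_\mu\otimes W_\nu\twoheadrightarrow L_\mu\otimes L_\nu\subset\Pi_\mu\otimes\Pi_\nu\twoheadrightarrow\Pi_{\mu\nu}.$$
So $L_{\mu\nu}$ is a subquotient of $L_\mu\otimes L_\nu$. Hence $L_{\phi(\lambda)}$ is a subquotient of $M'_\lambda$. It is nonzero because $A$ is Dynkin-free.

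By $(\ast)$ and induction on $|\lambda|$, every composition factor of $M'_\lambda$ other than $L'_\lambda$ has the form $L_{\phi(\nu)}$ with $|\phi(\nu)|<|\phi(\lambda)|$. This proves the claim.

By Theorem B(1), $\phi$ is therefore a bijection between the two sets of words in occurring letters. It preserves concatenation. So it matches the indecomposable words, which are the letters. Thus $V\cong V'$ in $\mathcal C_X$.

We next lift this to an isomorphism of corepresentations. If $B$ is a field, then $V=L^1$ and $V'$ are semisimple, and Theorem C(i)(3) gives $V\cong V'$.

In case C(ii), work with one pair of corresponding colour blocks. We have degree-preserving matrices $H_x$ with $v'=H_xvH_y^{-1}$ in $A_{x,y}$. Elements of a projective $R$-module are detected by their fibres, so
$$v'_{ij}=\sum_{k,l}\tau_{ik,lj}\,v_{kl}$$
for some $\tau\in M_n(B)\otimes_\Bbbk M_n(B)$ with $(x\otimes y)(\tau)=H_x\otimes H_y^{-1}$.

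By (7), the tensor $\tau$ has rank one, say $\tau=P\otimes Q$. Setting $x=y$ shows that $PQ=1$. Each $x(P)$ is proportional to $H_x$, so $P$ preserves degrees. Hence $P$ is an invertible intertwiner.

In both cases we obtain an isomorphism $f:V\to V'$ of corepresentations, and it conjugates $E$ to $E'$. Bending a strand shows that $(f\otimes f)^{-1}\cup'=(a\otimes1)\cup$ for some $a\in E$. Exchanging the roles of the two cups shows that $a$ is invertible.

Finally, if $f$ has matrix $\hat H$, then $(f\otimes f)\cup$ has matrix $H\Phi\hat H^{\mathsf T}$. This gives the explicit orthogonal statement. In the unitary case, $f$ preserves or exchanges the two colours. Normalizing the lower left block of $\Phi'$ to $1$ gives the two stated alternatives. ∎

## 8. Proof of Theorem E

We first arrange that $v$ is unitary and $\bar\Phi\hat\Phi=\pm1$. In the orthogonal case this already holds, and the underlying algebra is $A_o^B(\nabla,F)$ [T, §2.4].

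In the unitary case, write the generating matrix as $\operatorname{diag}(u,\bar u)$. Change basis in the second block by $H=(\hat F^{-1/2})^{\mathsf T}$, and call the new block $w$. This leaves the $T_c$ unchanged and gives
$$\Phi=\begin{pmatrix}0&F^{1/2}\\(\hat F^{-1/2})^{\mathsf T}&0\end{pmatrix},\qquad\bar\Phi\hat\Phi=1.$$
In the notation of [T, §2.3], conjugating $\bar u\xrightarrow{H}w$ gives $u\xrightarrow{F^{-1/2}}\bar w$. We also have $w^{-\mathsf T}\xrightarrow{F^{1/2}}u$. Hence $\bar w=w^{-\mathsf T}$, so $w$ is unitary.

Declare the $e_{\mathbf i}$ orthonormal at each point. Then $\cap=\pm\cup^*$.

**(1)** For any partition, $W_\lambda(x)$ is the orthogonal complement of the cup images. So every $\theta_\lambda$ is bijective. By Lemma 2, every balanced partition is stable, with $h_\alpha=\ell_\alpha$. By (4), this applies to the fibres of $X\to Y$.

The $T_c$ are bounded and commute with $*$. So $C(Y)$ is the closure of the smallest unital subalgebra invariant under them, and that subalgebra lies in $Z$. Thus $A_{x,y}\ne0$ forces $x$ and $y$ to have the same image in $Y$. Theorems A and B now give (1).

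**(2)** Let $x,y\in p$. By Theorem A,
$$A_{x,y}=\bigoplus_\lambda\operatorname{span}\{[\xi^*,u]:\xi\in W_\lambda(x),\ u\in W_\lambda(y)\}\cong\bigoplus_\lambda\overline{W_\lambda(x)}\otimes W_\lambda(y).$$
The functional $\varphi=\varphi_{x,y}$ is the projection onto the empty word. It is supported in degree $(e,e)$, where $B\otimes B$ is central. So $\varphi(ab^*)$ depends only on the images of $a,b$ in $A_{x,y}$, and different bidegrees are orthogonal for this form.

By Theorem B(2), the trivial isotypic component of $M_\nu$ is spanned by the cup diagrams. Its orthogonal complement is the joint kernel of their adjoints, and so is a subobject. Hence
$$\varphi([\eta,z])=\sum_t\eta(D_t(x))\,\langle D_t(y),z\rangle,\tag{8}$$
where $(D_t)$ is an orthonormal basis of $\operatorname{Hom}(\mathbf 1_p,M_\nu)$. Inner products are antilinear in the first variable.

Take $a=[\xi^*,u]$ and $b=[\xi'^*,u']$ of the same bidegree $(\gamma,\gamma')$, in the summands $\lambda$ and $\mu$. Let $\cup_\mu:\mathbf 1_p\to M_{\mu\bar\mu}$ be the nested cup, and let $\cap_{\bar\mu}$ be the nested cap on $M_{\bar\mu\mu}$. Put
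$$\tilde u'=(u'^*\otimes1)\cup_\mu,\qquad \xi'^\flat=\cap_{\bar\mu}(\,\cdot\otimes\xi').$$
Since $v_{kj}^*=(v^{-1})_{jk}$, applying (2) to each factor gives $b^*=[\xi'^\flat,\tilde u']$ in $A_{x\gamma,y\gamma'}$. Thus
$$ab^*=[\xi^*\otimes\xi'^\flat,\ u\otimes\tilde u'].$$

The functionals $\xi^*,\xi'^\flat$ kill all cups, and the vectors $u,\tilde u'$ are killed by all caps. So a diagram with a pair inside $\lambda$ or inside $\bar\mu$ gives zero in both factors of (8). The only other diagram is $\cup_\lambda$, which exists only when $\lambda=\mu$. Hence distinct summands are orthogonal.

For $\lambda=\mu$, the diagram $\cup_\lambda$ gives the factors $\langle\xi,\xi'\rangle$ and $\langle\tilde u,\tilde u'\rangle$. In particular, for live $\lambda$, its component $D$ orthogonal to the other diagrams is nonzero. Formula (8) becomes
$$\varphi(ab^*)=\|D\|^{-2}\,\langle\xi,\xi'\rangle\,\langle\tilde u,\tilde u'\rangle.$$
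The map $u\mapsto\tilde u$ is injective by the zigzag identity. So the form $\varphi(ab^*)$ is positive definite on $A_{x,y}$.

Right multiplication is a $*$-representation of $A^{\mathrm{op}}$ on this pre-Hilbert space. It is bounded, since $A$ is generated by two copies of a $C^*$-algebra and the entries of a unitary matrix. So $\varphi$ extends to a state of $C^*(A)$.

**(3)** By (2), an element that vanishes in $C^*(A)$ vanishes in every fibre.

Conversely, let $a$ vanish in every fibre. We may assume that $a$ is homogeneous. An irreducible representation of the closure of $A_{e,e}$ in $C^*(A)$ restricts to some character $x\otimes y$ on the central subalgebra $r(B)s(B)$. It therefore kills $aa^*$. Hence $a=0$ in $C^*(A)$.

In the constant case, $A$ is projective over $B\otimes B\subset C(X\times X)$ by Theorem C(ii). So the fibres separate its elements, and the kernel is zero.

The $C^*$-algebra generated by $r(B)$ and $s(B)$ has spectrum contained in $X\times_YX$, because $r=s$ on $C(Y)$ in $C^*(A)$. The states $\varphi_{x,y}$ show that every point of $X\times_YX$ occurs.

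**(4)** The closure of $\mathrm{TL}(C(Y))$ consists of intertwiners. Conversely, let $f$ satisfy (1) in $C^*(A)$. By (3) it defines a morphism of $\mathcal C_X$. So on each class $p$ it is a combination of typed diagrams.

Only finitely many types of bounded length occur at $p$, and $C(Y)$ separates the classes involved in them. So $f$ agrees on $p$ with an element of $\mathrm{TL}(C(Y))$. By compactness, the two differ by less than a given $\varepsilon$ over a neighbourhood of $p$ in $Y$. A partition of unity on $Y$ gives a uniform approximation of $f$. ∎
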